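# $x$-periodic quasi one dimensional anomalous waves in multidimensional nonlinear Schrödinger and Davey–Stewartson equations: proof of the recurrence, error estimates, and Toda reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coppini and Santini recently obtained, by a formal perturbation argument, the law of recurrence of quasi one dimensional (Q1D) anomalous waves (AWs) for the elliptic and hyperbolic nonlinear Schrödinger (NLS) equations in $2+1$ dimensions. Here we prove this law and extend it to any dimension, any signature of the dispersion, and Davey–Stewartson (DS) equations with elliptic mean flow. We show the following. i) For a perturbation of the background of size $\epsilon$, the solution remains smooth during any prescribed number of recurrences, provided the gaps generated by the law stay away from zero. It differs from an explicit product of modulated Akhmediev breathers by $O(\epsilon^{1-\eta})$, for every $\eta>0$, and the exponent $1$ cannot be improved. ii) The condition on the gaps is generic for doubly periodic data, and the description also covers the onset of the first stage in which it fails. iii) The law reduces to the real Toda lattice for data even in $x$, and to the complex Toda lattice for the integrable DS2 equation. Cnoidal waves then give fission and fusion patterns that repeat without change of shape.

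## 1. Introduction

The basic model of modulation instability (MI) is the focusing NLS equation. After removing the factor $e^{2it}$ from the field, it reads
$$
u_t=\mathcal X(u):=i\big(u_{xx}+2(|u|^2-1)u\big). \tag{1}
$$
It is integrable [1]. If the $x$-period $L$ lies in $(\pi,2\pi)$, its background $u=1$ has a single unstable wave number $k$, with growth rate $\sigma$:
$$
k=2\pi/L=2\cos\phi,\qquad \sigma=2\sin2\phi,\qquad s:=\sin\phi,\qquad 0<\phi<\pi/3 .
$$
The nonlinear stage of this instability is described by the Akhmediev breather (AB) [2], which we write as
$$
\mathcal B(x,Z)=\frac{1+e^{4i\phi}|Z|^2+2se^{2i\phi}\,\mathrm{Re}(Ze^{-ikx})}{1+|Z|^2-2s\,\mathrm{Re}(Ze^{-ikx})},\qquad Z=e^{\sigma(t-t_0)+ikx_0}. \tag{2}
$$
It is a smooth function of $Z$ on the Riemann sphere. It connects the backgrounds $1$ and $e^{4i\phi}$, and its modulus has the maximum $1+2s$ at $(x_0,t_0)$.

### 1.1 The AW recurrence and its perturbations

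Grinevich and Santini showed that a generic small perturbation of the background evolves, at leading order, into a sequence of ABs, whose spacing is fixed by a small gap of the Zakharov–Shabat spectrum [3, 4]. Coppini, Grinevich and Santini then treated perturbations of the equation, following the variation of the trace of the monodromy matrix during each AW appearance [5]. The use of this trace as a Melnikov function goes back to Li and McLaughlin [6].

### 1.2 Quasi one dimensional AWs

In the Q1D regime the field depends on the transversal coordinates through $Y=\delta y$, with $\delta\ll1$. Coppini and Santini found that the first nonlinear stage is an AB whose parameters $x_1,t_1$ depend on $Y$. The minima and maxima of $t_1(Y)$ produce fission and fusion of AWs [7]. In [8] they derived a recurrence for the subsequent fronts $x_m(Y),t_m(Y)$ of the elliptic and hyperbolic NLS equations in $2+1$ dimensions, and tested it numerically over two stages. Their derivation is formal. They leave open the error estimates, the number of recurrences described, the singularities and fixed points of the recurrence, and its extension to DS equations and to higher dimensions.

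A proof faces two difficulties. First, the AB is unstable, both in one dimension [9] and transversally [10]. Rigorous work on transversal instability, such as [11], follows a solution until it first leaves the unstable state, whereas here it must be followed through many returns. Second, each step of the recurrence loses two $Y$-derivatives.

This paper addresses the questions listed above. In Section 2 we state the general recurrence and the error estimate. In Section 3 we compute the variation of the gap from energy and momentum, and in Section 4 we prove the estimate. Section 5 deals with Toda reductions, fixed points, singularities and examples.

## 2. The recurrence of Q1D AWs in any dimension

Let $x\in\mathbb T=\mathbb R/L\mathbb Z$ and $Y\in\mathbb Y$, where $\mathbb Y$ is a product of $n\ge1$ circles and lines. We consider
$$
iu_t+u_{xx}+\delta^2\mathcal Du+2(|u|^2-1)u+\chi Vu=0,\qquad (\partial_x^2+\delta^2\Delta_Y)V=\delta^2\Delta_Y|u|^2. \tag{3}
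$$
Here $\mathcal D=\sum b_{jl}\partial_{Y_j}\partial_{Y_l}$ has arbitrary real constant coefficients, and $\chi\in\mathbb R$. More precisely, $V=\mathcal K(|u|^2-1)$, where $\mathcal K$ is the Fourier multiplier with symbol $\delta^2|\zeta|^2/(j^2k^2+\delta^2|\zeta|^2)$ on $e^{ijkx+i\zeta\cdot Y}$, taken equal to $1$ for $j=0$. If $\chi=0$ we set $V=0$.

For $n=1$ we write $\mathcal D=b\,\partial_Y^2$. The equations of [8] are $\chi=0$, $b=\pm1$. The integrable focusing DS2 equation [12] is $b=-1$, $\chi=-4$.

We denote the $x$-average by $\langle\cdot\rangle$ and the norm of $X=H^1(\mathbb T)$ by $\|\cdot\|$. For $w=\sum w_je^{ijkx}$ we put
$$
a_+[w]=e^{-i\phi}\bar w_1-e^{i\phi}w_{-1},\qquad a_-[w]=e^{i\phi}\bar w_{-1}-e^{-i\phi}w_1 .
$$
The Cauchy data are
$$
u(x,Y,0)=1+\epsilon v(x,Y),\qquad 0<\delta\le C\epsilon,\qquad \alpha_1(Y)=a_+[v],\quad \alpha_0(Y)=a_-[v].
$$

We define the fronts $E_m=e^{-\sigma t_m(Y)+ikx_m(Y)}$ and the normalized squared gaps $Q_m(Y)$ by $E_1=2i\epsilon\alpha_1/\sigma^2$, $Q_0=\alpha_0\alpha_1$, and
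$$
Q_m=Q_{m-1}+\kappa\,(\sigma\mathcal D_1t_m+ik\mathcal D_2x_m),\qquad E_{m+1}=\frac{4\epsilon^2}{\sigma^4}\,Q_mE_m, \tag{4}
$$
where
$$
\kappa=\Big(\frac{\sigma\delta}{k\epsilon}\Big)^2,\qquad \mathcal D_1=\frac53\mathcal D-\frac\chi6\Delta_Y,\qquad \mathcal D_2=\mathcal D-\frac\chi2\Delta_Y .
$$
For $n=1$ and $\chi=0$, this is the recurrence of [8]. Given an integer $M\ge1$, we set
$$
Z_m=E_m(Y)e^{\sigma t},\qquad \mathcal B_m=\mathcal B(x,Z_m),\qquad U=\prod_{m=1}^M\mathcal B_m,\qquad \ell=\log(1/\epsilon).
$$

We use two hypotheses, with constants independent of $\epsilon$.

**(H1)** The function $v$ is bounded in $H^K(\mathbb T\times\mathbb Y)$ for every $K$, and $\langle v\rangle=0$ if $\chi\ne0$. Moreover $\alpha_1$ does not vanish and, for every multi-index $\gamma$,
$$
\|\partial_Y^\gamma v(\cdot,Y)\|\le C_\gamma\Lambda^{p_\gamma}|\alpha_1(Y)|,\qquad \Lambda:=1+\big|\log|\alpha_1(Y)|\big| .
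$$

**(H2)** $|Q_m(Y)|\ge c>0$ for all $Y$ and $1\le m\le M-1$.

For a fixed smooth $v$ on a torus, the inequality in (H1) is automatic once $\alpha_1$ has no zeros. The logarithm admits localized and chirped data. Stable modes of size $\epsilon$ are allowed. So are perturbations much smaller than $\delta$, since $v$ may depend on $\epsilon$.

**Theorem 1.** *Fix $M$, assume (H1), and suppose that one of the following holds.*

*(i) (H2) holds, and $\sigma T=2M\ell$.*

*(ii) $M\ge2$, (H2) holds for $m\le M-2$ only, and $\sigma T=(2M-1)\ell+\log\ell$.*

*Then, for small $\epsilon$, the solution of (3) exists and is smooth on $[0,T]$. For every $\eta>0$ and every derivative $\partial^\gamma$ in $(x,Y)$,*
$$
\sup_{x,\,Y,\ 0\le t\le T}|\partial^\gamma(u-U)|\le C_{\gamma,\eta}\,\epsilon^{1-\eta}. \tag{5}
$$

Where $|\alpha_1|$ is of order one, $\sigma t_m=(2m-1)\ell+O(1)$, so (i) covers $M$ complete nonlinear stages. In particular, no collapse occurs during them. Case (ii) with $M=2$ requires no condition on the gaps. The exponent $1$ is optimal: if $\alpha_0$ is of order one, the error has size $\epsilon$ already at $t=0$.

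## 3. The unstable gap and its variation

### 3.1 The linear stage

The linearization of (1) at $u=1$ is $w_t=\mathcal Lw:=i(w_{xx}+2w+2\bar w)$. It acts on the Fourier modes as follows.

- On the modes $\pm1$, the functionals $a_\pm$ are coordinates, and $\dot a_\pm=\pm\sigma a_\pm$.
- The mode $0$ grows at most linearly.
- On the modes $\pm j$, $j\ge2$, the form $j^2k^2(|w_j|^2+|w_{-j}|^2)-2|w_j+\bar w_{-j}|^2$ is conserved. Since $k>1$, it is comparable to $j^2(|w_j|^2+|w_{-j}|^2)$, uniformly in $j$.

Hence $X$ is the sum of the unstable plane and of the invariant space $\ker a_+$, and
$$
\|e^{t\mathcal L}w\|\le Ce^{\sigma t}|a_+[w]|+C(1+t)\|w\|,\qquad t\ge0. \tag{6}
$$
From (2),
$$
\begin{aligned}
\mathcal B-1&=\sigma e^{i\phi}\mathrm{Re}(Ze^{-ikx})+O(|Z|^2), &(a_+,a_-)&=\Big(-\frac{i\sigma^2}2Z,\ 0\Big),\\
e^{-4i\phi}\mathcal B-1&=\sigma e^{-i\phi}\mathrm{Re}(Z^{-1}e^{ikx})+O(|Z|^{-2}), &(a_+,a_-)&=\Big(0,\ \frac{i\sigma^2}{2Z}\Big),
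\end{aligned} \tag{7}
$$
where the values of $a_\pm$ are those of the leading terms.

### 3.2 The gap as a conserved functional

Let $\mathcal T[u]$ be the monodromy matrix of the Zakharov–Shabat problem at the spectral point $\lambda=is$:
$$
\psi_x=\begin{pmatrix}s&iu\\ i\bar u&-s\end{pmatrix}\psi .
$$
Its trace is conserved by (1) [1, 3]. So are the mass, energy and momentum,
$$
\mathcal M=\langle|u|^2\rangle,\qquad \mathcal H=\langle|u_x|^2-(|u|^2-1)^2\rangle,\qquad \mathcal P=\mathrm{Im}\langle\bar uu_x\rangle .
$$
We define
$$
\mathcal Q[u]=(\mathcal M-1)^2-\frac{k^2}{L^2}\big(\mathrm{tr}\,\mathcal T+2\big).
$$
This conserved functional is invariant under constant phase rotations. By the Dyson series, it is smooth on $X$, with derivatives bounded on bounded sets.

**Lemma 1.** *(a) $\mathcal Q[1+w]=a_+[w]\,a_-[w]+\mathcal C(w)$, where $\mathcal C$ vanishes to third order at $0$.*

*(b) On an AB one has $\mathcal Q=0$ and, for all $g\in X$,*
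$$
d\mathcal Q_{\mathcal B}(ig)=-\mathrm{Re}\langle\bar{\mathcal B}_tg\rangle-\frac{i\sigma}{k}\mathrm{Re}\langle\bar{\mathcal B}_xg\rangle. \tag{8}
$$

*Proof.* (a) For $u=1$ the coefficient matrix $A_0$ has eigenvalues $\pm ik/2$, with eigenvectors $(1,e^{i\phi})$ and $(1,-e^{-i\phi})$. Thus $e^{LA_0}=-I$. In this basis,
$$
\Theta:=\int_0^Le^{-xA_0}\begin{pmatrix}0&iw\\ i\bar w&0\end{pmatrix}e^{xA_0}dx=\frac{iL}{k}\begin{pmatrix}2\,\mathrm{Re}\,w_0&e^{-i\phi}a_-\\-e^{i\phi}a_+&-2\,\mathrm{Re}\,w_0\end{pmatrix}.
$$
Up to cubic terms, the Dyson series gives
$$
\mathrm{tr}\,\mathcal T=-2-\tfrac12\mathrm{tr}\,\Theta^2=-2+\frac{L^2}{k^2}\big(4(\mathrm{Re}\,w_0)^2-a_+a_-\big).
$$
Since $\mathcal M-1=2\,\mathrm{Re}\,w_0+O(\|w\|^2)$, (a) follows.

(b) The AB tends to the background, so $\mathcal Q=\mathcal H=0$ on it. Next,
$$
a_+a_-=2\,\mathrm{Re}(w_1w_{-1})-e^{-2i\phi}|w_1|^2-e^{2i\phi}|w_{-1}|^2 .
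$$
This is the contribution of the modes $\pm1$ to the quadratic part of $-\frac12\mathcal H+\frac{i\sigma}{2k}\mathcal P$. Therefore $\mathcal G=\mathcal Q+\frac12\mathcal H-\frac{i\sigma}{2k}\mathcal P$ has zero differential at the background, and its Hessian annihilates the modes $\pm1$. By (7), $d\mathcal G_{\mathcal B(t)}=O(e^{-2\sigma t})$ as $t\to+\infty$.

Let $h(t)$ solve the linearization of (1) about the AB. By (6), (7) and Gronwall's inequality, $\|h(t)\|=O(e^{\sigma t})$. The conserved quantity $d\mathcal G_{\mathcal B(t)}(h(t))$ thus tends to zero, so it vanishes identically. Since $h$ can be prescribed at any time, $d\mathcal G_{\mathcal B}=0$. Formula (8) now follows from
$$
d\mathcal H_{\mathcal B}(ig)=2\,\mathrm{Re}\langle\bar{\mathcal B}_tg\rangle,\qquad d\mathcal P_{\mathcal B}(ig)=-2\,\mathrm{Re}\langle\bar{\mathcal B}_xg\rangle. \qquad\square
$$

### 3.3 The variation during one appearance

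Below, $\partial_x^{-1}$ and $\partial_x^{-2}$ annihilate constants and take values in functions of zero mean.

**Lemma 2.** *Where $E_m\neq0$,*
$$
\delta^2\int_{\mathbb R}d\mathcal Q_{\mathcal B_m}\Big(i\mathcal D\mathcal B_m+i\chi\mathcal B_m\Delta_Y\partial_x^{-2}|\mathcal B_m|^2\Big)dt=\epsilon^2(Q_m-Q_{m-1}). \tag{9}
$$

*Proof.* Put $\tau=\sigma(t-t_m)$, $\xi=k(x-x_m)$ and $\mathsf d=\cosh\tau-s\cos\xi$, and drop the index of $\mathcal B_m$. Then
$$
e^{-2i\phi}\mathcal B=-1+\frac{k\cosh(\tau+i\phi)}{\mathsf d},\qquad |\mathcal B|^2=1+W_x,\qquad W=\frac{ks\sin\xi}{\mathsf d}.
$$
Write $[f,g]=\int_{\mathbb R}\mathrm{Re}\langle\bar fg\rangle dt$. By (8) and one integration by parts in $x$, the integral in (9) equals
$$
-[\mathcal B_t,\mathcal D\mathcal B]+\frac\chi2[W_t,\Delta_YW]+\frac{i\sigma}k\Big(-[\mathcal B_x,\mathcal D\mathcal B]+\frac\chi2[W_x,\Delta_YW]\Big). \tag{10}
$$

Let $f$ be $\mathcal B$ or $W$. By parity, $[f_x,f_t]=0$. For $p,q,r\in\{x,t\}$, the quantity $[f_p,f_{qr}]$ is symmetric in $q,r$ and, by integration by parts, antisymmetric in $p,q$. Hence it vanishes. The chain rule then gives
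$$
[f_t,\mathcal Df]=-[f_t,f_t]\,\mathcal Dt_m,\qquad [f_x,\mathcal Df]=-[f_x,f_x]\,\mathcal Dx_m,
$$
and likewise for $\Delta_Y$.

With $z=\sinh\tau$ and $J=z^2+\cos^2\phi$, differentiation gives
$$
|\mathcal B_x|^2=\frac{k^4s^2J\sin^2\xi}{\mathsf d^4},\qquad W_t^2=\frac{k^2\sigma^2s^2z^2\sin^2\xi}{\mathsf d^4},\qquad |\mathcal B_t|^2=\frac{k^2\sigma^2s^2}{\mathsf d^2}-W_t^2 .
$$
Moreover $\langle W_x^2\rangle=\langle|\mathcal B_x|^2\rangle$, because $\mathcal H=0$. We use the elementary integrals
$$
\langle\mathsf d^{-2}\rangle=\frac{\cosh\tau}{J^{3/2}},\quad \Big\langle\frac{\sin^2\xi}{\mathsf d^4}\Big\rangle=\frac{\cosh\tau}{2J^{5/2}},\quad \int_{\mathbb R}\frac{dz}{J^{3/2}}=\frac8{k^2},\quad \int_{\mathbb R}\frac{z^2dz}{J^{5/2}}=\frac8{3k^2},
$$
and obtain
$$
[\mathcal B_x,\mathcal B_x]=[W_x,W_x]=\frac{4k^2s^2}\sigma,\qquad [W_t,W_t]=\frac43\sigma s^2,\qquad [\mathcal B_t,\mathcal B_t]=\frac{20}3\sigma s^2 .
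$$
Thus (10) equals $4s^2(\sigma\mathcal D_1t_m+ik\mathcal D_2x_m)$. Since $4s^2\delta^2=\kappa\epsilon^2$, this is (9). $\square$

## 4. Error estimates

We write $f\prec g$, or $f=\tilde O(g)$, if $|f|\le C_\eta\epsilon^{-\eta}g$ for every $\eta>0$, uniformly in $Y$ and $t$. For $X$-valued $f$, $|f|$ means $\|f\|$. Powers of $\ell$ are $\prec1$. If $R$ is finite and $R\prec f+\epsilon^\eta R$ for some fixed $\eta>0$, then $R\prec f$.

### 4.1 One nonlinear stage of the forced NLS equation

Let $u$ be a smooth solution of $u_t=\mathcal X(u)+F$ on $\mathbb T\times[0,S]$, with $S\le C\ell$ and $\|u\|\le C$. Let $r=u-\mathcal B(x,Z)$, where $Z=Z_0e^{\sigma t}$. Since $X$ is an algebra, there is a constant $\mu$ such that
$$
\|r(t)\|\le e^{\mu\sigma(t-t')}\Big(\|r(t')\|+\int_{t'}^t\|F\|\Big),\qquad t\ge t'. \tag{11}
$$
Writing $u=1+w$ and $\mathcal B=1+p$, we also have
$$
r_t=\mathcal Lr+N+F,\qquad \|N\|\le C(\|w\|+\|p\|)\|r\|. \tag{12}
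$$
The same holds after multiplying $u$, $\mathcal B$ and $F$ by $e^{-4i\phi}$.

**Lemma 3.** *(a) If $w(0)\prec\rho$ and $F\prec\rho e^{\sigma t}$, then $w\prec\rho e^{\sigma t}$.*

*For (b) and (c), assume*
$$
\|w(0)\|+|Z_0|\prec\rho\prec\epsilon,\qquad a_+[w(0)]=-\frac{i\sigma^2}2Z_0+\tilde O(\epsilon\rho),\qquad F\prec\epsilon\min(\epsilon,\rho e^{\sigma t}). \tag{13}
$$

*(b) If $\rho e^{\sigma S}\prec1$, then $r\prec\epsilon$ on $[0,S]$.*

*(c) If $\rho\prec|Z_0|$ and $Z(S)\prec1/\epsilon$, then $r\prec\epsilon$ on $[0,S]$. If in addition $|Z|=1/\epsilon$ at some time in $[0,S]$, then at that time*
$$
a_-[e^{-4i\phi}u-1]=\frac{i\sigma^2}{2Z}+\tilde O(\epsilon^2). \tag{14}
$$

*Proof.* (a) Up to the first time $t'$ at which $\|w\|\ge1/\ell$, Duhamel's formula gives
$$
e^{-\sigma t}\|w(t)\|\le C\|w(0)\|+C\int_0^te^{-\sigma t''}\big(\|F\|+\ell^{-1}\|w\|\big)dt'' .
$$
Gronwall's inequality proves the claim there, since $S\le C\ell$. If $t'$ is reached, it follows that $1\prec\rho e^{\sigma t'}$. For $t\ge t'$ the claim is then a consequence of $\|w\|\le C$.

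(b) Fix a small $\eta>0$ and put $\beta=\rho e^{\sigma t}$. Let $R$ be the supremum of $\|r\|$ on the interval where $\beta\le\epsilon^\eta$. By (a) and (7), $w,p\prec\beta$. By (7) and (13), $r(0)\prec\epsilon$ and $a_+[r(0)]\prec\epsilon\rho$. So (6) and (12) give, on this interval,
$$
r(t)\prec\epsilon+\int_0^te^{\sigma(t-t')}\beta(t')(R+\epsilon)\,dt'\prec\epsilon+\epsilon^\eta R .
$$
Hence $R\prec\epsilon$. The rest of $[0,S]$ has length at most $2\eta\ell/\sigma$, so (11) gives $r\prec\epsilon^{1-2\mu\eta}$. As $\eta$ is arbitrary, (b) follows.

(c) By (b), $r\prec\epsilon$ as long as $|Z|\le1$. For later times we multiply by $e^{-4i\phi}$, redefine $w,p,r$ accordingly, and put $\beta=1/|Z|$. Now the unstable component of $r$ is controlled by the gap. Indeed $\mathcal Q[u(0)]\prec\epsilon^2$ and $\frac d{dt}\mathcal Q[u]=d\mathcal Q_u(F)\prec\epsilon^2$, so $\mathcal Q[u]\prec\epsilon^2$ throughout.

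Fix a small $\eta>0$. By (11), $r\prec\epsilon^{1-\mu\eta}$ up to the time $t'$ at which $\beta=\epsilon^\eta$. Let $I\subset[0,S]$ be the maximal interval starting at $t'$ on which
$$
\|r\|\le\beta/\ell,\qquad \beta\ge\epsilon^{1-(\mu+1)\eta},
$$
and let $R=\sup_I\|r\|$. On $I$, Lemma 1 gives
$$
\mathcal Q[u]=\mathcal Q[u]-\mathcal Q[\mathcal B]=a_+[r]\,a_-[w]+a_+[p]\,a_-[r]+O(\beta^2\|r\|).
$$
By (7), $a_+[p]=O(\beta^2)$ and $|a_-[w]|\ge c\beta$. Therefore
$$
a_+[r]\prec\epsilon^2/\beta+\beta\|r\|\prec\epsilon+\epsilon^\eta R .
$$
By (6) and (12), the component of $r$ in $\ker a_+$ is $\prec\epsilon^{1-\mu\eta}+\epsilon^\eta R$. Hence $R\prec\epsilon^{1-\mu\eta}$.

For small $\epsilon$ this implies $\|r\|\le\beta/(2\ell)$ on $I$. So $I$ ends either at $S$ or where $\beta=\epsilon^{1-(\mu+1)\eta}$. The remaining time is at most $(\mu+2)\eta\ell/\sigma$, and (11) gives $r\prec\epsilon^{1-\mu(\mu+3)\eta}$. Since $\eta$ is arbitrary, $r\prec\epsilon$.

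Finally, for $|Z|\ge1$, (12) now gives
$$
\frac d{dt}a_-[r]=-\sigma a_-[r]+\tilde O(\epsilon\beta+\epsilon^2).
$$
Integrating from the time at which $|Z|=1$, we find $a_-[r]\prec\epsilon\beta+\epsilon^2$. With (7), this is (14). $\square$

### 4.2 The approximant

Call $m$ *regular* if $m\le M$ in case (i), or $m\le M-1$ in case (ii). Induction in (4), using (H1) and (H2), gives
$$
|\partial^\gamma Q_{m-1}|\le C\Lambda^p,\qquad |\partial^\gamma E_m|\le C\Lambda^p\epsilon^{2m-1}|\alpha_1|\qquad(m\le M), \tag{15}
$$
with $C,p$ depending on $\gamma$. For regular $m$ one also has $|E_m|\ge c\,\epsilon^{2m-1}|\alpha_1|$, and the derivatives of $t_m,x_m$ of positive order are $O(\Lambda^p)$.

Let $\Omega=\{Y:|\alpha_1|\ge\epsilon^{2M}\}$. For $t\le T$ we distinguish three cases.

- Outside $\Omega$, (15) shows that $U-1\prec\epsilon$, with all derivatives.
- In $\Omega$ we have $\Lambda\prec1$. For regular $m$, the derivatives of $\mathcal B_m$ of positive order are $\prec\min(|Z_m|,|Z_m|^{-1})$.
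- In case (ii), $Z_M$ and its derivatives are $O(\ell)$.

Thus all derivatives of $U$ are $\prec1$, while $U$ and $U_x$ are bounded.

We also need the weights $\omega_j(Y)=\epsilon|\alpha_1|+\epsilon^j$. Separating the cases $|\alpha_1|\ge\epsilon^j$ and $|\alpha_1|<\epsilon^j$, we see that $\epsilon\Lambda^p|\alpha_1|\prec\omega_j$. Hence $\nabla\log\omega_j\prec1$, and $\log\omega_j$ varies by $o(1)$ on balls of radius $\epsilon^\eta$. Taking $j=2M+2$, we get $|\alpha_1|\ge\epsilon^{2M}/2$ on such a ball if its center is in $\Omega$. So each regular $t_m$ also varies by $o(1)$ on it.

### 4.3 Transversal derivatives

Equation (3) is locally well posed for $w=u-1\in H^K(\mathbb T\times\mathbb Y)$ with $K$ large, and the solution continues as long as this norm is bounded. Let $T_*\le T$ be the largest time up to which it exists and satisfies
$$
\|u-U\|_{W^{1,\infty}}+\|\nabla V\|_{L^\infty}\le1. \tag{16}
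$$
The left side is $O(\epsilon)$ at $t=0$, so $T_*>0$. All estimates below hold on $[0,T_*]$, with constants independent of $T_*$.

The loss of derivatives is overcome by the following bound, whose exponent does not depend on the order.

**Lemma 4.** *There is $C_1$, independent of $K$, such that*
$$
\|w\|_{H^K}+\||u|^2-1\|_{H^K}+\|V\|_{H^K}\le C_K\epsilon^{-C_1}.
$$

*Proof.* By (16), $u$ is bounded and $G:=1+\sup(|\nabla u|+|\nabla V|)\prec1$. Put $y_K=\|w\|_{H^K}$ and $y_{-1}=0$. We use Moser's inequality [13]
$$
\|\partial^{\gamma_1}f_1\cdots\partial^{\gamma_q}f_q\|_{L^2}\le C\sum_i\|f_i\|_{H^{N}}\prod_{j\ne i}\|f_j\|_{L^\infty},\qquad N=\sum_i|\gamma_i| .
$$
Since $\mathcal K$ has norm one and commutes with derivatives, the last two norms in the lemma are at most $C_Ky_K$.

Apply $\partial^\gamma$, $|\gamma|\le K$, to (3) and take the $L^2$ product with $\partial^\gamma w$. The dispersive terms and $V\partial^\gamma w$ do not contribute, because $V$ is real. The terms in which all derivatives fall on one factor $u$ or $\bar u$, including those inside $\partial^\gamma V$, are bounded in $L^2$ by $C_0\|\partial^\gamma w\|_{L^2}$, with $C_0$ independent of $K$. Every other term has at least two differentiated factors. Moser's inequality, applied to $\nabla u$ and $\nabla V$, bounds it by $C_KG^2y_{K-1}$. Thus
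$$
\dot y_K\le C_0y_K+C_KG^2y_{K-1}.
$$
By induction, $y_K\le C_K(1+G^2T)^Ke^{C_0T}$, and we may take $C_1=2MC_0/\sigma+1$. $\square$

By Sobolev embedding, all derivatives of $w$, $u-U$ and $V$ are $O(\epsilon^{-C_1})$. Let $f$ be one of these functions. Expand it to high order by Taylor's formula on a ball of radius $\epsilon^\eta$, and use the equivalence of norms on polynomials of a given degree. For all $\eta>0$, $\gamma$ and $j$, this gives
$$
\|\partial_Y^\gamma f(Y)\|\le C\epsilon^{-\eta|\gamma|}\sup_{|Y'-Y|\le\epsilon^\eta}\|f(Y')\|+C\epsilon^j. \tag{17}
$$
The same holds pointwise for derivatives in $(x,Y)$. In particular, all $Y$-derivatives of $u$ are $\prec1$.

For each $Y$, we view (3) as a forced NLS equation with
$$
F=i\delta^2\mathcal Du+i\chi Vu .
$$
Suppose $\chi\ne0$, and let $P=\delta^2\Delta_Y\partial_x^{-2}$. On the nonzero $x$-modes, $\mathcal K=P(1+P)^{-1}$. So Lemma 4 gives, for every $q$,
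$$
V=\mathcal M-1+\sum_{l=1}^q(-1)^{l-1}P^l|u|^2+O(\epsilon^{2q-C_1}). \tag{18}
$$
Furthermore,
$$
\mathcal M|_{t=0}-1=\epsilon^2\langle|v|^2\rangle,\qquad \mathcal M_t=2\delta^2\,\mathrm{Re}\langle i\bar u\,\mathcal Du\rangle. \tag{19}
$$
Consequently, for any $\chi$, we have $V\prec\epsilon^2$, $F\prec\epsilon^2$, and
$$
F=i\chi(\mathcal M-1)u+i\delta^2\big(\mathcal Du+\chi u\,\Delta_Y\partial_x^{-2}|u|^2\big)+\tilde O(\epsilon^4). \tag{20}
$$

Where $\alpha_1$ is small we need finer bounds. We claim that, for every $j\ge0$,
$$
w\prec\omega_je^{\sigma t},\qquad F\prec\epsilon\,\omega_je^{\sigma t}. \tag{21}
$$
The first bound is trivial for $j=0$. If it holds for some $j$, then (17) and the slow variation of $\omega_j$ extend it to all $Y$-derivatives of $w$. The second bound then follows from (18), (19) and $\epsilon v\prec\omega_j$. Since $\epsilon\omega_j\le\omega_{j+1}$ and $w(0)\prec\omega_{j+1}$, Lemma 3(a) gives the first bound for $j+1$. This proves (21).

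### 4.4 Proof of Theorem 1

Outside $\Omega$, (21) with $j=2M+1$ gives $w\prec\epsilon$. Hence $u-U\prec\epsilon$ there.

Let $Y\in\Omega$. Put $T_0=0$ and, for regular $m$, $T_m=t_m(Y)+\ell/\sigma$, so that $|Z_m(T_m)|=1/\epsilon$. Let $I_m=[T_{m-1},T_m+1]$ for $m<M$, and $I_M=[T_{M-1},T]$. All intervals are intersected with $[0,T_*]$. By Section 4.2, the factors of $U$ other than $\mathcal B_m$ are within $\tilde O(\epsilon)$ of their limits on $I_m$. So
$$
U=e^{4i(m-1)\phi}\mathcal B_m+\tilde O(\epsilon)\quad\text{on } I_m, \tag{22}
$$
with all derivatives.

We prove by induction on $m\le M$, for all $Y\in\Omega$ with $T_{m-1}\le T_*$, the following two statements.

- **(A$_m$)** With the time origin at $T_{m-1}$, the pair $e^{-4i(m-1)\phi}u$, $Z_m$ satisfies (13). Here $\rho=\epsilon|\alpha_1|$ for $m=1$, and $\rho=\epsilon$ for $m\ge2$.
- **(B$_m$)** $\mathcal Q[u(T_{m-1})]=\epsilon^2Q_{m-1}+\tilde O(\epsilon^3)$.

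For $m=1$, they follow from (H1), the definition of $E_1$, (21) with $j=2M+1$, and Lemma 1(a).

*The $m$-th appearance.* Assume the statements up to $m$. If $m$ is regular, then $\rho\prec|Z_m(T_{m-1})|$. Also $Z_m\prec1/\epsilon$ on $I_m$; for $m=M$ this follows from (15) and $\sigma T=2M\ell$. So Lemma 3(c) applies. If $m=M$ in case (ii), then
$$
\rho\,e^{\sigma(T-T_{M-1})}=\epsilon^2|Z_{M-1}(T)|\le C\ell,
$$
and Lemma 3(b) applies. In both cases, (22) gives $u-U\prec\epsilon$ on $I_m$.

*The new gap.* Let $m<M$ and $T_m\le T_*$. The bound $u-U\prec\epsilon$ is now known outside $\Omega$, and for $Y'\in\Omega$, $t\le T_m(Y')+1$. Since $T_m$ varies by $o(1)$ on balls of radius $\epsilon^\eta$, (17) extends this bound to all $Y$-derivatives at the point $Y$, for $t\le T_m(Y)$.

We integrate $\frac d{dt}\mathcal Q[u]=d\mathcal Q_u(F)$ over $[T_{m-1},T_m]$, using (20). The first term of (20) does not contribute, by phase invariance. In the rest we replace $u$ by $e^{4i(m-1)\phi}\mathcal B_m$, with an error $\tilde O(\epsilon^3)$. The resulting integrand is $\prec\epsilon^2\min(|Z_m|,|Z_m|^{-1})$, so extending the integral to $\mathbb R$ costs another $\tilde O(\epsilon^3)$. Lemma 2 and (B$_m$) then give (B$_{m+1}$).

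*The new front.* At $t=T_m$, write $e^{-4im\phi}u=1+\tilde w$. Then $\tilde w\prec\epsilon$. Lemma 1(a), (B$_{m+1}$) and (14) yield
$$
a_+[\tilde w]=\frac{\epsilon^2Q_m+\tilde O(\epsilon^3)}{i\sigma^2/(2Z_m)+\tilde O(\epsilon^2)}=-\frac{i\sigma^2}2Z_{m+1}+\tilde O(\epsilon^2),
$$
by the second equation of (4). Together with $Z_{m+1}(T_m)\prec\epsilon$ and $F\prec\epsilon^2$, this is (A$_{m+1}$). The induction is complete.

We have shown that $u-U\prec\epsilon$ and $V\prec\epsilon^2$ for all $Y$ and $t\le T_*$. By (17) in the variables $(x,Y)$, the same is true of all their derivatives. So the left side of (16) is less than $1/2$ for small $\epsilon$. By Lemma 4 and continuity, $T_*=T$, and (5) holds. $\square$

## 5. Toda reductions, fixed points, singularities and examples

### 5.1 Reduction to the Toda lattice

Subtracting two consecutive steps of (4) eliminates the fronts:
$$
Q_{m+1}-2Q_m+Q_{m-1}=\kappa\big(-\mathcal D_1\log|Q_m|+i\mathcal D_2\arg Q_m\big),\qquad m\ge1. \tag{23}
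$$
There are two cases in which (23) is the Toda lattice [14], with $Y$ in the role of time for $n=1$, or the two-dimensional Toda lattice for $n=2$ and nondegenerate $\mathcal D_1$.

i) Let $v$ be even in $x$. Then $\alpha_0$ and $\alpha_1$ are imaginary, so $Q_0$ is real and $x_1$ is constant. As long as no zero appears, every $Q_m$ is real, every $x_m$ is constant, and
$$
Q_{m+1}-2Q_m+Q_{m-1}=-\kappa\,\mathcal D_1\log|Q_m| .
$$

ii) For general data, the right side of (23) is complex linear in $\log Q_m$ if and only if $\mathcal D_1+\mathcal D_2=0$, that is, $\mathcal D=\frac\chi4\Delta_Y$. Then
$$
Q_{m+1}-2Q_m+Q_{m-1}=-\kappa\,\mathcal D\log Q_m .
$$
For $n=1$ and $b=-1$, this condition selects exactly the integrable DS2 value $\chi=-4$.

Related appearances of the Toda lattice are known. It governs nearly parallel soliton lines of stationary elliptic equations [15], and it generates Bäcklund transformations of the integrable DS system [16]. In (23) the lattice index counts successive AWs in time.

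### 5.2 Number of recurrences and fixed points

**Theorem 2.** *Let $\mathbb Y$ be a circle, and fix $\kappa>0$.*

*(a) For each $M$, the smooth pairs $(\alpha_0,\alpha_1)$ satisfying (H2) are open and dense among those with $\alpha_1$ nowhere zero. Hence, for a residual set of such pairs, Theorem 1(i) holds for every $M$.*

*(b) Let $\mathcal D_1,\mathcal D_2\neq0$. If three consecutive fronts differ only by translations in $x$ and $t$, they are planar: $t_m$ is constant and $x_m$ is linear in $Y$.*

*(c) Let $\mathcal D_1=b_1\partial_Y^2\ne0$, and normalize the length of the circle to $\pi$. Let $\vartheta_1,\vartheta_4$ be the Jacobi theta functions of any nome in $(0,1)$. For $0<h<\pi$ put $\tau_m=\vartheta_4(Y+mh)$ and $B=\vartheta_1(h)^2/\vartheta_1'(0)^2$. The data*
$$
\alpha_1=\frac{\tau_1}{\tau_0},\qquad \alpha_0=-\frac{\kappa b_1}B\,\frac{\tau_{-1}}{\tau_0}
$$
*satisfy (H2) for every $M$, and*
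$$
t_{m+1}(Y)=t_m(Y+h)+\frac1\sigma\log\frac{k^2\sigma^2B}{4\delta^2|b_1|}.
$$
*Each $x_m$ is constant, and $x_{m+1}-x_m$ equals $L/2$ if $b_1>0$, and $0$ if $b_1<0$.*

*Proof.* (a) Constant factors in $E_m$ do not affect the gaps, so we ignore them. Let $\mathcal S$ be the space of smooth pairs $(Q,E)$ with $E$ nowhere zero. Let $\mathcal S_0$ be its open subset where $Q$ is also nowhere zero. It is dense, because a smooth curve $Q(\mathbb Y)$ has measure zero in $\mathbb C$, so a small constant shift removes the zeros.

The first step of (4) is a homeomorphism of $\mathcal S$. The second, $(Q,E)\mapsto(Q,QE)$, is a homeomorphism of $\mathcal S_0$. Their composition is thus a homeomorphism between open dense subsets of $\mathcal S$, and each of its iterates has an open dense domain. Baire's theorem gives the last assertion.

(b) If $E_m/E_{m-1}$ and $E_{m+1}/E_m$ are constant, so are $Q_{m-1}$ and $Q_m$. By (4), $t_m''$ and $x_m''$ are constant. They have zero mean, so they vanish, and $t_m$ is constant by periodicity.

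(c) This is Toda's cnoidal wave [14]. The function $\vartheta_4$ is positive and $\pi$-periodic on $\mathbb R$, and
$$
\frac{\tau_{m+1}\tau_{m-1}}{\tau_m^2}=A+B(\log\tau_m)''
$$
for a constant $A$ independent of $m$. Indeed, both sides are elliptic functions with the same principal part at their single pole. It follows that
$$
Q_m=-\frac{\kappa b_1}B\,\frac{\tau_{m+1}\tau_{m-1}}{\tau_m^2},\qquad E_m=\Big(-\frac{4\epsilon^2\kappa b_1}{\sigma^4B}\Big)^{m-1}\frac{2i\epsilon}{\sigma^2}\,\frac{\tau_m}{\tau_{m-1}}
$$
solve (4). The assertions are read off from these formulas. $\square$

So a curved front cannot be a strict fixed point, but it can be one up to a transversal shift. By Theorem 1, the elliptic and hyperbolic NLS equations both have solutions that repeat the same fission and fusion pattern, up to $\tilde O(\epsilon)$, any prescribed number of times.

### 5.3 Zeros of the gap

Let $\mathbb Y$ be a torus, with $v$ and $\kappa$ independent of $\epsilon$. Suppose that $Q_{M-1}$, $M\ge2$, is the first of $Q_1,Q_2,\dots$ to have a zero, at $Y_0$. Then $t_M$ diverges there and $x_M$ is undefined, but $E_M=\epsilon^{2M-1}\mathsf e(Y)$ is smooth. With $t'=t-(2M-1)\ell/\sigma$, Theorem 1(ii) gives
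$$
u=e^{4i(M-1)\phi}\,\mathcal B\big(x,\mathsf e(Y)e^{\sigma t'}\big)+\tilde O(\epsilon),\qquad |\sigma t'|\le\log\ell .
$$
In this window the field is smooth, and the $M$-th AW is absent at $Y_0$. Its crest lies on $|\mathsf e(Y)|=e^{-\sigma t'}$.

For $n=1$ and a simple zero, two crests approach $Y_0$ from opposite sides, at distance asymptotic to $e^{-\sigma t'}/|\mathsf e'(Y_0)|$. They are asymptotically displaced by $L/2$ in $x$. For $n=2$ and a nondegenerate zero, $x_M$ changes by $\pm L$ around $Y_0$, and the crest is a shrinking helix.

### 5.4 Two illustrative examples

The examples of [8] have $n=1$, $\chi=0$, $\alpha_1=\alpha_{10}fe^{ig}$ and $\alpha_0=\alpha_{00}fe^{-ig}$. With $q=\alpha_{00}\alpha_{10}$,
$$
Q_1=qf^2+\kappa b\Big(-\frac53(\log f)''+ig''\Big).
$$
In the doubly periodic example, $f$ is positive and periodic and $g=0$. In the localized one, $f=\mathrm{sech}\,Y$ and $g=dY^2$, so that
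$$
Q_1=\Big(q+\frac53\kappa b\Big)\mathrm{sech}^2Y+2i\kappa bd .
$$
Both satisfy (H1), so Theorem 1(ii) with $M=2$ always applies.

For fixed $\kappa>0$, $Q_1$ is bounded away from zero in the first example if $\mathrm{Im}\,q\ne0$. In the second it is so if $d\neq0$ and $\mathrm{Re}\,q+\frac53\kappa b\ne0$. Under these conditions, Theorem 1(i) with $M=2$ justifies the two stages described in [8], uniformly in $Y$. Theorem 1(ii) with $M=3$ continues the description into the third.

## 6. Concluding remarks and future perspectives

**R1.** In [8] the recurrence is subject to a self-consistency requirement: the evolution must remain Q1D. Theorem 1 replaces it by (H2), which can be checked from the initial data by finitely many differentiations.

**R2.** The constants in (5) depend on $M$, and we make no claim for a number of recurrences growing as $\epsilon\to0$. Since each step uses two more derivatives, such a result would presumably need analytic data.

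**R3.** Theorem 1(ii) does not continue the solution through the collision of the crests at a zero of the gap, where we expect the Q1D regime to be lost. This problem remains open, as do the cases of several unstable modes and of DS equations with hyperbolic mean flow.
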